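\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ecal{{\mathcal E}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\bk{{\mathbf k}}

\title{Mirror traces and subgroup growth of planar reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find an asymptotic equivalent, constant included, for the number of index $n$ subgroups of the reflection group of any compact right-angled hyperbolic polygon. The formula extends to all compact hyperbolic $2$-orbifolds with mirrors and right-angled corners. It differs from the product formula valid for Fuchsian groups, because in a typical action on $n$ points a reflection adjacent to a corner fixes about $2n^{3/4}$ points instead of $\sqrt n$. For arbitrary angles, including all Coxeter polygons with at least five sides, we obtain the first two terms of the logarithm of the subgroup growth. The second term is the value of an explicit variational problem.
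\end{abstract}

\tableofcontents

\section{Introduction}

For a finitely generated group $\Gamma$, let $s_n(\Gamma)$ be the number of subgroups of index $n$, and put $h_n(\Gamma)=|\mathrm{Hom}(\Gamma,S_n)|$. We consider two questions about these sequences when $\Gamma$ is a cocompact discrete group of isometries of the hyperbolic plane.

If $\Gamma$ contains no reflection, both sequences are well understood. Write $\chi_0$ for the Euler characteristic of the surface underlying the quotient orbifold, $o_1,\dots,o_r$ for the orders of the cone points, and $2\pi\mu$ for the area. Liebeck and Shalev proved that $s_n(\Gamma)=(n!)^{\mu+o(1)}$ \cite{LS}, and M\"uller and Schlage-Puchta obtained an asymptotic equivalent \cite{MSP}. Up to a bounded factor, $h_n(\Gamma)$ is
\[
B_n:=(n!)^{1-\chi_0}\prod_i h_n(\Z/o_i).
\]
For groups generated by reflections, Baik, Petri and Raimbault computed $\lim\log s_n/(n\log n)$ for a class of right-angled Coxeter groups that includes the polygon groups \cite{BPR1}. They obtained equivalents for virtually cyclic right-angled Coxeter groups and their free products \cite{BPR2}. To our knowledge, no equivalent was known for the reflection group of any compact hyperbolic polygon.

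\begin{question}\label{q:growth}
What is the asymptotic number of index $n$ subgroups of a right-angled polygon group?
\end{question}

In the Fuchsian formula each finite stabilizer contributes its own factor. The analogous guess for an $\ell$-gon with dihedral corner groups $D_1,\dots,D_\ell$ is $\prod_jh_n(D_j)/h_n(\Z/2)^\ell$. For right angles this is $(n!)^{\ell/4}e^{(\ell/2+o(1))\sqrt n}$, and it would suggest that each reflection has about $\sqrt n$ fixed points, like a uniform involution.

\begin{question}\label{q:fixed}
How many points does a reflection fix in a uniformly random action of $\Gamma$?
\end{question}

We answer Question~\ref{q:growth}, and Question~\ref{q:fixed} for right angles. Both predictions above turn out to be false.

\paragraph{Main results.}

From now on $\Gamma$ contains a reflection. The quotient has mirror boundary circles, which carry corners of angles $\pi/m$ with $m\geq2$. Put $\theta_m=\frac12(1-\frac1m)$, so that
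\[
\mu=-\chi_0+\sum_i\Bigl(1-\frac1{o_i}\Bigr)+\sum_{\text{corners}}\theta_m.
\]
Let $\mu_2$ be the same expression with every $\theta_m$ replaced by $\theta_2=\frac14$. Set
\[
\Lambda_n=(32\pi)^{-1/8}(n!)^{1/4}\exp\Bigl(\frac32n^{1/2}-2n^{1/4}+\frac{15}8\Bigr),
\qquad
Z_\ell(n)=\begin{cases}\lfloor n/2\rfloor+1,&\ell=0,\\ \frac12\Lambda_n^\ell,&\ell\text{ odd},\\ \frac{1}{2\ell}n^{1/8}\Lambda_n^\ell,&\ell\geq2\text{ even}.\end{cases}
\]

\begin{theorem}[See Section~\ref{sec:right}]\label{thm:A}
Suppose that all corners are right angles, and that the boundary circles carry $\ell_1,\ell_2,\dots$ corners. Then
\[
h_n(\Gamma)\sim B_n\prod_jZ_{\ell_j}(n),\qquad s_n(\Gamma)\sim\frac{h_n(\Gamma)}{(n-1)!}.
\]
\end{theorem}

For a polygon, $B_n=1$. The right-angled pentagon group, for instance, has
\[
s_n\sim\frac{e^{75/8}}{2(32\pi)^{5/8}}\,n\,(n!)^{1/4}\exp\Bigl(\frac{15}2n^{1/2}-10n^{1/4}\Bigr).
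\]

\begin{theorem}[See Section~\ref{sec:right}]\label{thm:B}
In the setting of Theorem~\ref{thm:A}, fix a reflection belonging to a boundary circle with $\ell\geq1$ corners. Let $f$ be its number of fixed points under a uniform element of $\mathrm{Hom}(\Gamma,S_n)$. Then, in distribution,
\[
\frac{f-2n^{3/4}}{n^{1/2}}\to\mathcal N(-4,2\ell)\quad(\ell\text{ odd}),\qquad
\frac{f-2n^{3/4}}{n^{5/8}}\to\mathcal N(0,2/\ell)\quad(\ell\text{ even}).
\]
\end{theorem}

For other angles, define for $u,u'\geq0$
\[
\varphi_m(u,u')=\frac{u^2+u'^2}8-\frac{m(u+u')^2}{16}+
\begin{cases}
\frac1m+\sqrt{uu'},&m\equiv2\bmod4,\\
\frac1m+\frac{u+u'}2,&m\equiv0\bmod4,\\
0,&m\text{ odd},\ u=u',\\
-\infty,&m\text{ odd},\ u\neq u'.
\end{cases}
\]
The \emph{value} of a boundary circle with corner orders $m_1,\dots,m_\ell$ is the supremum of $\sum_j\varphi_{m_j}(u_{j-1},u_j)$ over $u_1,\dots,u_\ell>0$, where $u_0=u_\ell$. It is $0$ if $\ell=0$.

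\begin{theorem}[See Section~\ref{sec:general}]\label{thm:C}
If $\mu_2>0$, then
\[
\log s_n(\Gamma)=\mu\log n!+(c_\Gamma+o(1))\sqrt n,
\]
where $c_\Gamma$ is $\sum_{o_i\text{ even}}2/o_i$ plus the sum of the values of the boundary circles.
\end{theorem}

For an $\ell$-gon with $\ell\geq5$ and all angles $\pi/m$, $m\equiv2\bmod4$, this gives $c_\Gamma=\ell(\frac1m+\frac1{m-1})$, whereas the product guess gives $\ell/m$. The condition $\mu_2>0$ fails only for triangles, for quadrilaterals, and for discs with one cone point and $(o_1,\ell)\in\{(3,1),(4,1),(2,2)\}$. We do not treat these groups, and we do not claim an equivalent when some angle is not right.

The proofs write the contribution of a boundary circle as the trace of a product of transfer operators on involutions. The main estimates bound the overlap of two vectors fixed by the centralizers of two involutions. They take the place of the Fomin--Lulov character bound \cite{FL} used in the Fuchsian case.

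\section{The mirror transfer operator}

In this section we derive the counting formula and estimate its scalar weights. Constants $C$ may depend on $\Gamma$ and on parameters that have been fixed, but never on $n$, on partitions or on permutations. We write $(n)_j$ for the falling factorial, $V_\lambda$ for the irreducible $S_n$-module indexed by $\lambda$, and $\chi_\lambda$, $\dim\lambda$ for its character and dimension.

\subsection{Corners and the trace formula}

We count the identity as an involution. If an involution $c$ fixes $f$ points and moves $g=n-f$, its centralizer $C(c)$ has order $f!\,2^{g/2}(g/2)!$. Let $P_c$ be the projection obtained by averaging over $C(c)$.

Consider involutions $c,c'$ with $(cc')^m=1$, and draw their transpositions as edges. An orbit $O$ of $\langle c,c'\rangle$ is of one of two kinds.
\begin{itemize}
\item A \emph{cycle} has $2j$ points, where $j\mid m$, and $|\Aut O|=2j$.
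\item A \emph{path} has $|O|$ dividing $m$. It contains $\epsilon_O$ fixed points of $c$ and $\epsilon_O'$ fixed points of $c'$. If $|O|$ is odd, then $\epsilon_O=\epsilon'_O=1$ and $|\Aut O|=1$. Otherwise $\{\epsilon_O,\epsilon'_O\}=\{0,2\}$ and $|\Aut O|=2$.
\end{itemize}
Cycles with $2m$ points and paths with $m$ points are \emph{long}, and the other orbits are \emph{short}. The \emph{type} $\bk=(k_O)$ of $(c,c')$ records the number of orbits in each isomorphism class.

We use the following parameters of a type. Primes refer to $c'$. The number of one-point orbits is $a$, the number of two-point cycles is $q$, and the number of short orbits is $\iota$. Further,
\[
\sigma=f+f'-a,\quad N=n-\sigma,\quad u=\frac f{n^{3/4}},\quad b=\sqrt{uu'},\quad
t(\bk)=\frac{\sqrt{|C(c)||C(c')|}}{\prod_Ok_O!\,|\Aut O|^{k_O}}.
\]
The last denominator equals $|C(c)\cap C(c')|$.

The spaces $V_\lambda^{C(c)}$ of conjugate involutions are canonically isometric. Let $U_\bk^\lambda:V_\lambda^{C(c')}\to V_\lambda^{C(c)}$ be the restriction of $P_c$. It is a contraction, and $U_\bk^{(n)}=1$.

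Counts of bordered coverings by means of involutions go back to \cite{AN}. On perfect matchings, the closing of a transfer operator by a trace is used in \cite{Lem} for twisted elliptic Hurwitz numbers. We need the following version.

\begin{proposition}\label{prop:trace}
Prescribe a type at each corner, with matching numbers of fixed points along each mirror. The number of homomorphisms $\Gamma\to S_n$ with these types is
\begin{equation}\label{eq:trace}
(n!)^{1-\chi_0}\sum_{\lambda\vdash n}(\dim\lambda)^{\chi_0}\prod_i\sum_{x^{o_i}=1}\frac{\chi_\lambda(x)}{\dim\lambda}
\prod_{\mathrm{circles}}t(\bk_1)\cdots t(\bk_\ell)\,\Tr\bigl(U^\lambda_{\bk_1}\cdots U^\lambda_{\bk_\ell}\bigr).
\end{equation}
A circle without corners contributes the sum of $\dim V_\lambda^{C(c)}$ over conjugacy classes of involutions.
\end{proposition}

\begin{proof}
In the standard presentation \cite{Macb}, a circle contributes involutions $c_0,\dots,c_\ell$ and an element $e$, with $(c_{j-1}c_j)^{m_j}=1$ and $c_\ell=e^{-1}c_0e$. A cone point contributes a generator with $x^{o_i}=1$. There is one further relation. It sets equal to $1$ the product of the $x$'s, the $e$'s, and one commutator per handle or one square per crosscap.

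Let $T_\bk$ be the matrix indexed by involutions whose $(c,c')$ entry is $1$ if the pair has type $\bk$ and $0$ otherwise. Given $e$, the number of choices of $(c_j)$ is the class function $\Phi(e)=\Tr(eT_{\bk_1}\cdots T_{\bk_\ell})$. Thus $\langle\Phi,\chi_\lambda\rangle$ is the trace of $T_{\bk_1}\cdots T_{\bk_\ell}$ on equivariant $V_\lambda$-valued functions $\phi$ of an involution. On these,
\[
(T_\bk\phi)(c)=[C(c):C(c)\cap C(c')]\,P_c\phi(c').
\]
In the coordinates $|C(c)|^{-1/2}\phi(c)$, this operator is $t(\bk)U_\bk^\lambda$.

By Fourier inversion, the required number is $\frac1{n!}\sum_\lambda(\dim\lambda)^2$ times a product of central eigenvalues. The eigenvalue is $(n!/\dim\lambda)^2$ for a handle, $n!/\dim\lambda$ for a crosscap, and $n!\langle\Phi,\chi_\lambda\rangle/\dim\lambda$ for a circle. For a cone point it is the sum displayed in \eqref{eq:trace}.
\end{proof}

\subsection{The weights}

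Let $P$ be the number of points lying on paths, and put
\[
y_O=\frac{(n-P)^{|O|/2m}}{|\Aut O|}\quad\text{for cycles},\qquad
y_O=\frac{f^{\epsilon_O/2}f'^{\,\epsilon'_O/2}n^{|O|/2m-1/2}}{|\Aut O|}\quad\text{for paths}.
\]
Short cycles have $y_O\leq\sqrt g/2$, and short paths have $y_O\leq\sigma n^{-1/4}$. Define
\[
E(x)=n\sum_{i\geq2}\frac{(x/n)^i}{i(i-1)},\qquad
\Ecal=\frac{E(f)+E(f')}4-\frac{E(P)}{2m},\qquad
\Theta=\frac{n!\,N!\,(f-a)!\,(f'-a)!\,a!}{f!\,g!\,f'!\,g'!}.
\]
Stirling's formula gives $\log(n)_x=x\log n-E(x)+O(\log n)$.

\begin{lemma}\label{lem:weights}
Every type satisfies
\begin{gather}
t(\bk)\leq n^C(n!)^{\theta_m}e^{\Ecal}\prod_{O\ \mathrm{short}}\frac{y_O^{k_O}}{k_O!},\label{eq:weight}\\
t(\bk)(\Theta\,q!)^{1/4}\leq(n!)^{\theta_m}e^{Cn^{3/4}}.\label{eq:theta}
\end{gather}
If $u,u'\asymp1$ and $\iota=O(\sqrt n)$, then \eqref{eq:weight} is an equality up to a factor $e^{o(\sqrt n)}$. If $m\geq3$, then $\Ecal\leq21\iota-\sigma^2/(40n)$.
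\end{lemma}

\begin{proof}
Up to polynomial factors, $j^kk!$ equals $((jk)!)^{1/j}$. Suppose that short paths contain $f_s$ fixed points of $c$ and $f_s'$ of $c'$, and that short cycles contain $n_s$ points. Up to such factors, $t(\bk)$ is then
\[
\frac{(g!\,g'!)^{1/4}}{((n-P)!)^{1/2m}}\cdot\frac{\bigl((f)_{f_s}(f')_{f'_s}\bigr)^{1/2}\bigl((n-P)_{n_s}\bigr)^{1/2m}}{\prod_{O\text{ short}}k_O!\,|\Aut O|^{k_O}}.
\]
Now use $\frac{f+f'}4-\frac P{2m}=\sum_{\text{paths}}k_O(\frac12-\frac{|O|}{2m})$, and replace the displayed falling factorials by powers. This gives \eqref{eq:weight} and the case of equality.

Put $\Ecal'=E(\sigma)/4-E(P)/(2m)$. By convexity, $\Ecal\leq\Ecal'+E(a)/4\leq\Ecal'+a$. If $m=2$, then $P=\sigma$ and $\Ecal'=0$. If $m\geq3$, then $\Ecal'\leq20\iota-\sigma^2/(40n)$. This is immediate from $E(\sigma)\leq\sigma$ when $\iota\geq\sigma/20$. Otherwise $P\geq m(\sigma/2-\iota)\geq0.45m\sigma$, so that $E(P)\geq(0.45m)^2E(\sigma)$ and $\Ecal'\leq-E(\sigma)/20$.

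Finally, since $(f)_a\geq(f/e)^a$,
\[
\Theta\leq n^Ce^{E(\sigma)-E(f)-E(f')}\,a!\,\bigl(e^2n/(ff')\bigr)^a.
\]
So the left side of \eqref{eq:theta} is at most $n^C(n!)^{\theta_m}e^{20\iota}$ times one factor for each short class. These factors are at most $(C\sqrt n)^a/a!^{3/4}$, $(\sqrt n)^q/q!^{3/4}$, and $(n^{3/4})^{k_O}/k_O!$ for the other classes. This proves \eqref{eq:theta}.
\end{proof}

\subsection{Character sums and dimensions}\label{sec:facts}

We quote three groups of results. Fix $o\geq2$ and $\eta>0$.
\begin{enumerate}
\item[(F1)] For large $n$ and all $\lambda$, one has $\sum_{x^o=1}|\chi_\lambda(x)|\leq(\dim\lambda)^{1/o+\eta}h_n(\Z/o)$ \cite[Theorem B]{MSP}.
\item[(F2)] $h_n(\Z/o)\sim C_o(n/e)^{(1-1/o)n}\exp\sum_{j\mid o,\,j<o}n^{j/o}/j$ \cite{Wilf}.
\item[(F3)] The sum of $(\dim\lambda)^{-\eta}$ over $\lambda\neq(n),(1^n)$ tends to $0$. If $\lambda_1,\lambda_1'\leq(1-\eta)n$, then $\dim\lambda\geq e^{n/C}$ for large $n$. If $d:=n-\lambda_1\leq n/2$, then $\dim\lambda\geq\binom{n-d}d$ \cite[Theorem 1.1 and Section 2]{LS}.
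\end{enumerate}

The dimension of $V_\lambda^{C(c)}$ is the number of partitions $\nu\vdash g$ with even rows such that $\lambda/\nu$ is a horizontal strip \cite[Sections I.5 and VII.2]{Macd}. It is at most $\min(2^{d+1},e^{C\sqrt n})$, and it vanishes unless $\lambda_1'\leq n/2+1$. We consider only such $\lambda$.

Call $\lambda$ \emph{small} if $\dim\lambda\leq e^{c_0n}$, and \emph{large} otherwise. We are free to decrease $c_0>0$. By (F3), for any given $C$ and $\eta$ we may assume that
\begin{equation}\label{eq:small}
d\leq10^{-8}n\quad\text{and}\quad C^d\leq(\dim\lambda)^\eta\qquad\text{for small }\lambda.
\end{equation}
In particular, $\dim V_\lambda^{C(c)}\leq(\dim\lambda)^\eta$ for large $n$.

Let $B_n'$ be $B_n$ times one factor $Z_0(n)$ for each circle without corners. The term $\lambda=(n)$ of \eqref{eq:trace} is $B_n'\prod t(\bk)$. By (F1), every term is bounded in absolute value by
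\begin{equation}\label{eq:term}
B_n'\,(\dim\lambda)^{-\mu_2/2}\prod_{\mathrm{corners}}t(\bk)\,\|U_\bk^\lambda\|\,(\dim\lambda)^{1/4-\eta},
\end{equation}
provided $\mu_2>0$ and $\eta$ is small enough. We fix such an $\eta$, and set
\[
\Mcal(\bk)=(n!)^{-\theta_m}\max_\lambda\,t(\bk)\,\|U_\bk^\lambda\|\,(\dim\lambda)^{1/4-\eta}.
\]

\section{Overlaps of invariant vectors}

We now bound $\|U_\bk^\lambda\|$, first for large $\lambda$ and then for small $\lambda$. The number of fixed points must be allowed to be of order $n$, since such types are not exponentially rare.

\subsection{Layers}

Identify all orbits in a class $O$ with one model. For each point of the model, its $k_O$ copies form a \emph{layer}. There are boundedly many layers. Let $J$ be the product of their symmetric groups, and let $A=J\cap C(c)$ and $A'=J\cap C(c')$, with averaging projections $P_A$ and $P_{A'}$.

\begin{lemma}\label{lem:layers}
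On an irreducible $J$-module, $P_AP_{A'}=0$ unless all layers of each class $O$ carry the same partition $\alpha_O$, and $\alpha_O$ is trivial for paths. In that case
\[
\|P_AP_{A'}\|=\prod_{\mathrm{cycles}}(\dim\alpha_O)^{1-|O|/2}.
\]
\end{lemma}

\begin{proof}
The group $A$ acts diagonally on each pair of layers exchanged by $c$, and it contains the full symmetric group of each layer fixed by $c$. The same holds for $A'$ and $c'$. Irreducible modules of symmetric groups are real, so Schur's lemma gives the first claim. On a pair of layers the invariant unit vector is $(\dim\alpha)^{-1/2}\sum_ie_i\otimes e_i$. Contracting $|O|$ such vectors around a cycle gives $(\dim\alpha)^{1-|O|/2}$.
\end{proof}

\subsection{Large dimensions}

\begin{proposition}\label{prop:large}
For every $\varepsilon>0$, all large $n$, and all $\bk$ and $\lambda$,
\[
\|U_\bk^\lambda\|\leq e^{\varepsilon n}(\dim\lambda)^{-1/4+\varepsilon}(\Theta\,q!)^{1/4}.
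\]
\end{proposition}

\begin{proof}
Let $F,F'$ be the fixed sets of $c,c'$. Put $X=F\setminus F'$ and $X'=F'\setminus F$, and let $R$ be the complement of $F\cup F'$. For a set $Y$, let $P_Y$ average over its symmetric group $S(Y)$. Let $\Pi_\nu$, $\Pi_{\nu'}$, $\Pi_\kappa$, $\Pi_\alpha$ be isotypic projections for $S(F^c)$, $S(F'^c)$, $S(R)$ and $J$. The operators
\[
W=\Pi_\nu P_F\Pi_\kappa P_{X'},\qquad W'=\Pi_{\nu'}P_{F'}\Pi_\kappa P_X
\]
are projections commuting with $G_0=S(R)\times S(X)\times S(X')\times S(F\cap F')\supset J$. Both are dominated by the primitive central idempotent $Q=\Pi_\kappa P_XP_{X'}P_{F\cap F'}$ of $G_0$.

For unit vectors $v\in V_\lambda^{C(c)}$ and $v'\in V_\lambda^{C(c')}$,
\[
\langle v,v'\rangle=\sum_{\nu,\nu',\kappa,\alpha}\langle W\Pi_\alpha v,W'\Pi_\alpha v'\rangle.
\]
There are $e^{O(\sqrt n)}$ terms. In each, the two vectors are fixed by $A$ and $A'$ respectively. The range of $Q$ is the tensor product of $V_\kappa$ and a multiplicity space. The operator $P_AP_{A'}\Pi_\alpha$ acts on the first factor, and $WW'$ acts on the second. By Lemma~\ref{lem:layers}, each nonzero term is at most
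\begin{equation}\label{eq:three}
\|\Pi_\alpha\Pi_\nu v\|\,\|\Pi_\alpha\Pi_{\nu'}v'\|\,\|WW'\|\prod_{\mathrm{cycles}}(\dim\alpha_O)^{1-|O|/2}.
\end{equation}

\emph{The factor $\|WW'\|$.} We count dimensions, as is done for recoupling coefficients in \cite{CSW}. Let $\tau$ denote the coefficient of the identity in the group algebra. The projections $W,W'$ are supported on two Young subgroups whose intersection is $G_0$. Their restrictions to $G_0$ are central and absorbed by $Q$, hence are multiples of $Q$. Therefore $\tau(WW')=\tau(W)\tau(W')/\tau(Q)$.

Pieri's rule gives $\tau(W)\leq\dim\nu\dim\kappa/(f!\,g!)$, and $\tau(Q)=(\dim\kappa)^2/|G_0|$. The trace of $WW'$ is nonnegative in every module, and in $V_\lambda$ it is at least $\dim\kappa\,\|WW'\|^2$. Taking the trace in the regular representation yields
\[
\dim\lambda\dim\kappa\,\|WW'\|^2\leq\Theta\dim\nu\dim\nu'.
\]
Since also $\|WW'\|\leq1$,
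\begin{equation}\label{eq:6j}
\|WW'\|\leq\Bigl(\frac{\Theta\dim\nu\dim\nu'}{\dim\lambda\dim\kappa}\Bigr)^{1/4}.
\end{equation}

\emph{The first two factors.} Choose one layer from each pair exchanged by $c$, and let $Y$ be their union. On $S(Y)$, the normalized matrix coefficient of $\Pi_\nu v$ is the zonal spherical function $\omega^\nu$, evaluated at the cycle type. Its orthogonality relation \cite[Section VII.2]{Macd} reads
\[
\sum_{\rho\vdash g/2}\frac{\omega^\nu(\rho)^2}{2^{l(\rho)}z_\rho}=\frac{g!}{(2^{g/2}(g/2)!)^2\dim\nu}\leq\frac1{\dim\nu},
\]
where $l(\rho)$ is the number of parts and $z_\rho$ is the order of the centralizer.

Let $\psi$ be the character of $S(Y)$ induced from the $\alpha_O$ on the chosen layers. In $\Pi_\alpha$, keep only the factors belonging to these layers. Frobenius reciprocity and Cauchy--Schwarz give
\begin{equation}\label{eq:tail}
\|\Pi_\alpha\Pi_\nu v\|^2\leq\langle\omega^\nu,\psi\rangle\prod_{\mathrm{cycles}}(\dim\alpha_O)^{|O|/2}\leq\frac{H}{\sqrt{\dim\nu}}\prod_{\mathrm{cycles}}(\dim\alpha_O)^{|O|/2},
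\end{equation}
where
\[
H^2=\sum_\rho\frac{2^{l(\rho)}\psi(\rho)^2}{z_\rho}=\sum_j\bigl\|\mathrm{Res}_{S_j\times S_{g/2-j}}\psi\bigr\|^2.
\]

Let $L_0$ be the side of the Durfee square of $\lambda$. Since $\alpha_O\subset\lambda$, every partition $\gamma$ occurring in this induction and restriction has $\gamma_{L+1}\leq L$, with $L=CL_0$. Such partitions index the nonzero Schur functors of $V=\C^{L|L}$ \cite{BR}. By the Cauchy decomposition of $\mathrm{Sym}(V\otimes V)$, these functors have dimension at most $\binom{n+4L^2}n^{1/2}$. The Littlewood--Richardson coefficients involved are thus at most $\binom{n+4L^2}n$, and
\[
H\leq e^{C\sqrt n}\binom{n+4L^2}n^C.
\]
This is at most $e^{\varepsilon n/2}$ if $L_0^2/n$ is below a suitable constant. Otherwise $\log H=O(n)$, while $\dim\lambda\geq(L_0^2)!/(2L_0)^{L_0^2}$ is superexponential. In both cases $H\leq e^{\varepsilon n/2}(\dim\lambda)^\varepsilon$.

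By \eqref{eq:6j} and \eqref{eq:tail}, the quantity \eqref{eq:three} is at most
\[
e^{\varepsilon n/2}(\dim\lambda)^{-1/4+\varepsilon}\,\Theta^{1/4}\,(\dim\kappa)^{-1/4}\prod_{\mathrm{cycles}}\dim\alpha_O.
\]
Now $\dim\kappa\geq\prod_{\mathrm{cycles}}(\dim\alpha_O)^{|O|}$. This cancels the factors with $|O|\geq4$. For $|O|=2$ it leaves $(\dim\alpha_O)^{1/2}\leq q!^{1/4}$.
\end{proof}

\subsection{A long first row}

Put $D=d^{3/4}$. For $m=2$ we write $f=2p+a$ and $f'=2p'+a$, so that $p$ and $p'$ count the two classes of long paths.

\begin{proposition}\label{prop:small}
Fix $K\geq2$, and suppose that $1\leq d\leq10^{-8}n$ and $g,g'\geq n/K$. Then
\begin{equation}\label{eq:level}
\|U_\bk^\lambda\|\leq\frac{C^d\,e^{CDb}}{(\dim\lambda)^{1/4}}\Bigl(1+\frac D{b\sqrt n}\Bigr)^a\sum_j\binom qj\Bigl(\frac dg\Bigr)^{j/2}j!^{1/4}.
\end{equation}
If $m=2$, the assumption on $g$ can be dropped at the cost of a factor $\xi^{p'}$, where $\xi=1+5\cdot10^{-4}\sqrt{n/g}$. Factors with exponent zero are read as $1$.
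\end{proposition}

\begin{proof}
Let $\bar\lambda\vdash d$ be $\lambda$ without its first row, and put $x=d/n$. Realize $V_\lambda$ inside the space of $S_d$-equivariant functions from injective $d$-tuples to $V_{\bar\lambda}$. The inner product is a sum over $d$-subsets $S$, each with a chosen order. The module $V_\lambda$ does not occur in functions of $(d-1)$-tuples. Hence its elements sum to zero over any one coordinate.

\emph{Pointwise bound.} Let $\phi\in V_\lambda^{C(c)}$ be a unit vector. Suppose that $S$ contains $j$ fixed points of $c$, $e$ whole $c$-edges, and $i$ \emph{unmatched} points, whose partners lie outside $S$. Then $|\phi(S)|$ is a function $M(j,e,i)$. Put
\[
w_0=\min(1,d/f)^{1/2},\qquad w_1=\min(1,d/g)^{1/2},\qquad w_2=x^{1/4}+\sqrt{f/n}.
\]
We claim that
\begin{equation}\label{eq:pointwise}
M(j,e,i)\leq2^{d/2}\,w_0^j\,w_1^{e+i}\,(8w_2)^i.
\end{equation}
There are at least $\binom fj\binom{g/2}{e+i}$ such sets, so normalization gives \eqref{eq:pointwise} without its last factor. This suffices if $i=0$ or $f>n/2$. Otherwise, sum over the coordinate of an unmatched point to get
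\[
(g-2e-2i+2)\,M(j,e,i)\leq(i-1)M(j,e+1,i-2)+fM(j+1,e,i-1).
\]
The coefficient on the left is at least $n/4$. Also $w_1\geq\sqrt x$ and $fw_0\leq\sqrt{fd}$. Induction on $i$ now proves \eqref{eq:pointwise}, because $4\sqrt x/(8w_2)^2+4\sqrt{f/n}/(8w_2)\leq1$.

\emph{Gain inside $V_{\bar\lambda}$.} Let $\phi'\in V_\lambda^{C(c')}$ be a unit vector. The edges inside $S$ split it into paths and cycles. Classify these, distinguishing fixed ends from unmatched ends, and form the groups $J,A,A'$ for $S$. Every element of $A$ extends to an element of $C(c)$. So $A$ fixes $\phi(S)$, and likewise $A'$ fixes $\phi'(S)$.

The index of $J$ in $S_d$ is at most $C^d$. Every constituent of $V_{\bar\lambda}|_J$ therefore has dimension at least $C^{-d}\dim\bar\lambda$. If $S$ contains $q_S$ two-point cycles, Lemma~\ref{lem:layers} gives
\[
|\langle\phi(S),\phi'(S)\rangle|\leq C^d\bigl(q_S!/\dim\bar\lambda\bigr)^{1/4}\,|\phi(S)|\,|\phi'(S)|.
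\]

\emph{Summation over $S$.} Let $z=x^{-1/4}/100\geq1$. Give a set the following weight: $z$ per point, $w_0$ per fixed point of $c$, $w_1$ per $c$-edge that it meets, and $w_2$ per unmatched point, together with the primed factors for $c'$. The weight $w(S)$ is multiplicative over components. Since $\dim\lambda\leq\binom nd\dim\bar\lambda\leq C^dx^{-d}\dim\bar\lambda$,
\[
|\langle\phi,\phi'\rangle|\leq C^d(\dim\lambda)^{-1/4}\sum_{|S|=d}q_S!^{1/4}\,w(S).
\]
We allow the components to be chosen independently, and consider each kind in turn.
\begin{itemize}
\item Consider path components with $l\geq2$ points and $i\in\{0,1,2\}$ fixed ends. Their number, times their factors $w_0,w_0'$, is at most $Cnx^{i/2}$. Each meets $l+1-i$ edges. Their total weight is at most $Cnx^{1/2+l/4}\leq Cd$.
\item Cycles with $l\geq4$ points have total weight at most $Cnx^{l/4}\leq Cd$.
\item Single points not fixed by both involutions have total weight at most $Cd\,w_2w_2'x^{-1/4}\leq C(d+Db)$.
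\item A point fixed by both has weight at most $dx^{-1/4}/\sqrt{ff'}=D/(b\sqrt n)$.
\item A two-point cycle has weight at most $C\sqrt{d/g}$, and $q_S\leq d$.
\end{itemize}
The first three kinds contribute at most $e^{C(d+Db)}$. The last two give the remaining factors of \eqref{eq:level}.

Finally, let $m=2$ with $g$ arbitrary. A component meets at most two $c$-edges, and at most $Cg$ components meet any. Since $gw_1\leq n\sqrt x$ and $gw_1^2\leq nx$, the same totals hold outside the $p'$ long paths fixed by $c'$. Each of these paths contributes at most $1+5z^2w_1\leq\xi$.
\end{proof}

\subsection{Consequences}

We record two elementary inequalities. For fixed $\varepsilon>0$ and $\zeta\geq1$, and for $y\leq\sqrt g/2$,
\begin{equation}\label{eq:aux}
e^{CDb}\leq C_\varepsilon^d\,e^{\varepsilon b^2\sqrt n},\qquad
\frac{y^q}{q!}\sum_j\binom qj\Bigl(\frac dg\Bigr)^{j/2}j!^{1/4}\leq\sum_j\frac{y^{q-j}}{(q-j)!}\frac{d^{j/2}}{j!^{3/4}}\leq C_\zeta^d\,\zeta^{-q}e^{\zeta y}.
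\end{equation}
The first uses $D^2/\sqrt n\leq d$.

Call a type \emph{$K$-tame} if $g,g'\geq n/K$, $1/K\leq b\leq K$ and $a,q\leq K\sqrt n$.

\begin{corollary}\label{cor:tame}
Fix $K$, and let $n$ be large.
\begin{enumerate}
\item[(i)] If $\bk$ is $K$-tame, then $\|U_\bk^\lambda\|\leq(\dim\lambda)^{-1/4+\eta}$ for all $\lambda$.
\item[(ii)] For every type, the large $\lambda$ contribute at most $e^{-n/C}$ to the maximum defining $\Mcal(\bk)$.
\item[(iii)] If $t(\bk)\leq(n!)^{\theta_m}e^{-n/K}$, then $\Mcal(\bk)\leq e^{-n/C}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a tame type, the right side of \eqref{eq:level} is at most $C^d(\dim\lambda)^{-1/4}$. With \eqref{eq:small}, this proves (i) for small $\lambda$. For large $\lambda$ use Proposition~\ref{prop:large}, noting that $q!=e^{o(n)}$ and $\Theta\leq\binom n{\min(f,f')}=e^{o(n)}$.

Part (ii) follows from Proposition~\ref{prop:large} and \eqref{eq:theta}. For (iii), take $c_0\leq1/K$, and combine (ii) with $\|U_\bk^\lambda\|\leq1$ for small $\lambda$.
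\end{proof}

\section{Right-angled orbifolds}\label{sec:right}

In this section $m=2$. We discard the types that are not tame, evaluate the term of the trivial representation, and deduce Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Localization}

Up to polynomial factors,
\begin{equation}\label{eq:t2}
t(\bk)\quad\text{equals}\quad\frac{\bigl((f)_a(f')_a\bigr)^{1/2}}{a!}\Bigl(\frac{g!\,g'!}{N!}\Bigr)^{1/4}\frac{\bigl((N)_{2q}\bigr)^{1/4}}{2^qq!}.
\end{equation}
Put $\varrho=\sqrt{g/(n-a)}$. Since $g!\,g'!/(N!\,(n-a)!)=(g)_{2p'}/(n-a)_{2p'}\leq\varrho^{4p'}$,
\begin{equation}\label{eq:right}
t(\bk)\leq n^C(n!)^{1/4}\binom fa^{1/2}\binom{f'}a^{1/2}\frac{\varrho^{p'}}{((n)_a)^{1/4}}\frac{(\sqrt g/2)^q}{q!}.
\end{equation}
Moreover $\varrho^{p'}\leq e^{-pp'/n}\leq e^{(a-b^2\sqrt n)/4}$.

\begin{lemma}\label{lem:local}
There is $K\geq10^4$ such that, for large $n$, every type that is not $K$-tame has $\Mcal(\bk)\leq e^{1.4\sqrt n}$. Every $K$-tame type has
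\begin{equation}\label{eq:tamebound}
\Mcal(\bk)=\frac{t(\bk)}{(n!)^{1/4}}\leq\exp\Bigl(\frac32\sqrt n-\frac{\max(f,f')}{2\sqrt n}+Cn^{1/4}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, assume $f\geq f'$. From \eqref{eq:right} and $(n)_a\geq(n/e)^a$,
\[
t(\bk)\leq n^C(n!)^{1/4}\,2^{-a}\,e^{(4b-b^2/4+1)\sqrt n}.
\]
By Corollary~\ref{cor:tame}, we may therefore assume that $a\leq10^{-4}n$, that $f'\leq n/2$, and that $\lambda$ is small.

Multiply \eqref{eq:right} by \eqref{eq:level}, applied with the constant $10^4$. According as $D\leq10^{-4}b\sqrt n$ or not, the factors indexed by $a$ have product at most
\[
C^d\max\bigl\{(1.001\,b\sqrt n)^a/a!,\ e^{-a}\bigr\}.
\]
For the other factors we use \eqref{eq:aux} with $\varepsilon=10^{-4}$, and we absorb $C^d$ by \eqref{eq:small}. The resulting bounds also hold for $d=0$, directly from \eqref{eq:right}.

Suppose that $g\geq10^{-4}n$. Taking $\zeta=2$, we obtain the bound $n^C2^{-a-q}e^{(4b-b^2/8+1)\sqrt n}$. For $K$ large, this is below $e^{1.4\sqrt n}$ unless the type is tame.

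Suppose that $g<10^{-4}n$. Then $\xi\varrho\leq e^{-2}$. Since $b^2\sqrt n\leq f'=a+2p'$,
\[
(b\sqrt n)^a\leq(a\sqrt n)^{a/2}e^{p'},\qquad e^{\varepsilon b^2\sqrt n}\leq e^{\varepsilon a+p'}.
\]
Taking $\zeta=1$, we obtain the bound
\[
n^Ce^{\sqrt g/2}\max_a\frac{(1.01\,a\sqrt n)^{a/2}}{a!}\leq n^C\exp\Bigl(\bigl(0.005+\tfrac{1.01e}2\bigr)\sqrt n\Bigr)\leq e^{1.4\sqrt n}.
\]

Now let $\bk$ be tame. The equality in \eqref{eq:tamebound} is Corollary~\ref{cor:tame}(i). The binomial theorem gives
\[
\binom{f'}a\varrho^{2p'}\leq(1-\varrho)^{-a}=\Bigl(\frac{(1+\varrho)(n-a)}{2p}\Bigr)^a.
\]
Inserting this in \eqref{eq:right} yields
\[
\frac{t(\bk)}{(n!)^{1/4}}\leq n^C\exp\Bigl(\frac{1+\varrho}2\cdot\frac f{2p}\sqrt n+\frac{\sqrt g}2\Bigr).
\]
Here $f/2p=1+O(n^{-1/4})$, $\varrho=\sqrt{g/n}+O(n^{-1/2})$ and $\sqrt{g/n}\leq1-f/2n$. This proves \eqref{eq:tamebound}.
\end{proof}

\subsection{The scalar trace}

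\begin{proposition}\label{prop:laplace}
Let $\ell\geq1$. The sum of $t(\bk_1)\cdots t(\bk_\ell)$ over cyclically compatible types is asymptotic to $Z_\ell(n)$. Under the probability measure proportional to these weights, each number of fixed points obeys the limit law of Theorem~\ref{thm:B}.
\end{proposition}

\begin{proof}
There are polynomially many sequences of types. By Lemma~\ref{lem:local}, up to an error $o(\Lambda_n^\ell)$ we may keep only tame types with $u,u'$ in a fixed compact subset of $(0,\infty)$.

In this range we use $2^jj!\sim((2j)!)^{1/2}(\pi j)^{1/4}$ and $4^jj!\sim((4j)!/2)^{1/4}(2\pi j)^{3/8}$. They show that the factor omitted in \eqref{eq:t2} is uniformly asymptotic to
\[
c_n(b)=2^{3/8}\pi^{-5/8}(2/b)^{1/2}n^{-1/2}.
\]
Write $\varepsilon=n^{-1/4}$, $v=u+u'$ and $a=A\varepsilon^{-2}$. Up to $o(1)$,
\begin{align*}
\tfrac12\log\bigl((f)_a(f')_a\bigr)&=\frac a2\log(ff')-\frac{A^2v}{4b^2\varepsilon}-\frac{A^3(u^{-2}+u'^{-2})}{12},\\
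\tfrac14\log\frac{g!\,g'!}{N!\,n!}&=-\frac a4\log n-\frac{b^2}{4\varepsilon^2}+\frac{v(2A-b^2)}{8\varepsilon}+\frac{Av^2-A^2}8-\frac{v^4-u^4-u'^4}{48},\\
\frac{\sqrt N}2&=\frac1{2\varepsilon^2}-\frac v{4\varepsilon}+\frac A4-\frac{v^2}{16}.
\end{align*}
The only constraints are $f\equiv f'\equiv a\equiv n$ and $q\equiv N/2$ modulo $2$. Since $((N)_{2q})^{1/4}\sim N^{q/2}e^{-q^2/2N}$, the sum over $q$ of the last factor of \eqref{eq:t2} is asymptotic to $\frac12e^{\sqrt N/2-1/8}$. Therefore
\[
\sum_qt(\bk)\sim\frac{c_n(b)}2(n!)^{1/4}\frac{(b\varepsilon^{-2})^a}{a!}\exp\Bigl(\frac{2-b^2}{4\varepsilon^2}+\frac{S_1}\varepsilon+S_0\Bigr),
\qquad S_1=v\Bigl(\frac A4-\frac{A^2}{4b^2}-\frac{b^2}8-\frac14\Bigr).
\]
Here $S_0$ is $-\frac18$ plus the terms of order one in the three expansions. At $u=u'=A=2$ it equals $-\frac18-\frac13+\frac72-\frac{14}3+\frac12-1=-\frac{17}8$.

The sum over $a$ is a Poisson average restricted to one parity, and it concentrates on $A=b+O(\varepsilon)$. The function $S_1$ is concave in $A$. Its derivative at $A=b$ is bounded, and vanishes when $b=2$. Replacing $A$ by $b$ in $S_1$ and $S_0$ therefore gives an upper bound up to a constant factor, and an equivalent when $u,u'\to2$.

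Put $u=2e^y$, $u'=2e^{y'}$ and $w=(y+y')/\varepsilon$. At $A=b$,
\[
S_1=-\frac{b(b^2-2b+4)}4\cosh\frac{y-y'}2,\qquad\text{while}\qquad b+\frac{2-b^2}4=\frac32-\frac{(b-2)^2}4.
\]
If $w=O(1)$ and $y-y'=O(\sqrt\varepsilon)$, then $S_1/\varepsilon=-2/\varepsilon-2w-(y-y')^2/(4\varepsilon)+o(1)$. In this window we obtain
\begin{equation}\label{eq:kernel}
\sum_{a,q}t(\bk)\sim\frac{\Lambda_n\varepsilon^2}{2\sqrt\pi}\exp\Bigl(-\frac{(w+4)^2}4-\frac{(y-y')^2}{4\varepsilon}\Bigr).
\end{equation}
On the whole compact range, the same formulas bound the left side by
\[
C\Lambda_n\varepsilon^2\exp\Bigl(-\frac1C\Bigl(w^2+\frac{(y-y')^2}\varepsilon\Bigr)\Bigr),
\]
so dominated convergence applies. Near $0$, the allowed values of $y$ have spacing asymptotic to $\varepsilon^3$. The required sum is thus asymptotic to
\[
\Lambda_n^\ell\int\prod_{j=1}^\ell\exp\Bigl(-\frac{(w_j+4)^2}4-\frac{(y_{j-1}-y_j)^2}{4\varepsilon}\Bigr)\frac{dy_j}{2\sqrt\pi\,\varepsilon},\qquad w_j=\frac{y_{j-1}+y_j}\varepsilon,\quad y_0=y_\ell.
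\]

If $\ell$ is odd, the map $y\mapsto w$ has determinant $2\varepsilon^{-\ell}$. All $y_j$ are then $O(\varepsilon)$, and the integral tends to $\frac12$. The $w_j$ become independent $\mathcal N(-4,2)$ variables, and $y_0=\frac\varepsilon2\sum_j(-1)^{j-1}w_j$.

If $\ell$ is even, then $\sum_j(-1)^jw_j=0$ and $y_j=(-1)^jy_0+O(\varepsilon)$. Use $y_0,w_1,\dots,w_{\ell-1}$ as coordinates. The integral is asymptotic to
\[
\frac1\varepsilon\cdot\frac1{\sqrt{4\pi\ell}}\int e^{-\ell y_0^2/\varepsilon}\,dy_0=\frac{1}{2\ell\sqrt\varepsilon},
\]
and $y_0/\sqrt\varepsilon$ becomes $\mathcal N(0,1/(2\ell))$. In both cases the limit law follows from $f=2n^{3/4}e^{y_0}$.
\end{proof}

\subsection{Homomorphisms and subgroups}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Here $\mu_2=\mu>0$. Sum \eqref{eq:trace} over all types. By Proposition~\ref{prop:laplace}, the terms with $\lambda=(n)$ give $(1+o(1))B_n\prod_jZ_{\ell_j}(n)$.

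By \eqref{eq:term} and (F3), the sum of the absolute values of all other terms is
\[
o(1)\,B_n'\sum_{\mathrm{types}}\ \prod_{\mathrm{corners}}(n!)^{1/4}\Mcal(\bk).
\]
For families of tame types, the product is $\prod t(\bk)$. By Lemma~\ref{lem:local}, the other families together are smaller than the main term by a factor at most $e^{-\sqrt n/20}$. This proves the equivalent for $h_n(\Gamma)$. It also shows that the law of the types is $o(1)$-close in total variation to the law proportional to $\prod t(\bk)$. Theorem~\ref{thm:B} follows.

By (F2), we now have $h_n(\Gamma)\sim Cn^\beta(n!)^{1+\mu}e^{R(n)}$, where $R$ is a finite linear combination of powers $n^x$ with $0<x\leq\frac12$. The proportion of intransitive actions is therefore at most
\[
\sum_{1\leq j\leq n/2}\binom nj\frac{h_j(\Gamma)h_{n-j}(\Gamma)}{h_n(\Gamma)}\leq\sum_{1\leq j\leq n/2}Ce^{C\sqrt j}\binom nj^{-\mu}=o(1).
\]
The number of transitive actions is $(n-1)!\,s_n(\Gamma)$, which completes the proof.
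\end{proof}

\section{Arbitrary angles}\label{sec:general}

We return to corners of any order, and work up to factors $e^{o(\sqrt n)}$.

\subsection{The rate of a corner}

\begin{lemma}\label{lem:rate}
Consider a sequence of types with $n\to\infty$, along which $(u,u')$ converges to $(\bar u,\bar u')\in[0,\infty]^2$. Then $\limsup n^{-1/2}\log\Mcal(\bk)$ is at most $\varphi_m(\bar u,\bar u')$ if both limits are finite. It is at most $\frac32$ if $m=2$ and $\{\bar u,\bar u'\}=\{0,\infty\}$. It is $-\infty$ in all other cases.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:tame}(ii), only small $\lambda$ matter. The one-point orbit has $y_O\leq b\sqrt n$. For $g,g'\geq n/2$, the bounds \eqref{eq:weight}, \eqref{eq:level} and \eqref{eq:aux} therefore give, for any fixed $\zeta\geq1$ and $\varepsilon>0$,
\begin{equation}\label{eq:master}
\Mcal(\bk)\leq n^C\zeta^{-\iota}\exp\Bigl(\zeta\sum_{O\text{ short}}y_O+\Ecal+\varepsilon b^2\sqrt n\Bigr)+e^{-n/C}.
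\end{equation}

Suppose that both limits are finite. The argument of the exponential is then at most $C\sqrt n$. Taking $\zeta=2$ disposes of subsequences with $\iota/\sqrt n\to\infty$. If $\iota=O(\sqrt n)$, then $P=\frac m2(f+f')+O(\sqrt n)$, and
\begin{equation}\label{eq:rate}
\sum_{O\text{ short}}y_O+\Ecal=\bigl(\varphi_m(\bar u,\bar u')+o(1)\bigr)\sqrt n.
\end{equation}
Indeed, $\Ecal$ gives the quadratic part of $\varphi_m$. The only short orbits for which $y_O$ can have order $\sqrt n$ are cycles with $m$ points and paths with $m/2$ points. For odd $m$ neither exists, and $f=f'$. Now take $\zeta=1$ and let $\varepsilon\to0$.

Suppose that one limit is infinite and $m\geq3$. By Lemma~\ref{lem:weights} and Corollary~\ref{cor:tame}(iii), we may assume $\sigma\leq n/2$. Take $\zeta=e^{21}$ and $\varepsilon=1/80$ in \eqref{eq:master}. The logarithm of its first term is at most $C\sqrt n+C\sigma n^{-1/4}-\sigma^2/(80n)$, which gives the rate $-\infty$.

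If $m=2$, Lemma~\ref{lem:local} gives the rate $\frac32$. If one limit is infinite and the other is nonzero, then $b\to\infty$ and $f,f'\geq n^{3/4}/C$. In the proof of that lemma, the bound $n^Ce^{(4b-b^2/8+1)\sqrt n}$ holds in both cases, since $e^{-2p'}\leq e^{-pp'/n}$. This gives the rate $-\infty$.
\end{proof}

\subsection{The variational formula}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Upper bound.} By \eqref{eq:term} and (F3),
\[
h_n(\Gamma)\leq n^CB_n\max_{\mathrm{types}}\prod_{\mathrm{corners}}(n!)^{\theta_m}\Mcal(\bk).
\]
Choose maximizing types, and pass to a subsequence along which the variable $u$ of every mirror converges in $[0,\infty]$. Apply Lemma~\ref{lem:rate} at each corner. We may assume that no rate is $-\infty$.

Replace every infinite limit by $L$ and every zero limit by $4/L$. A corner with limits $\{0,\infty\}$ is a right angle, and $\varphi_2(L,4/L)=\frac32$. At the other corners, $\varphi_m$ converges to its value at the limits as $L\to\infty$. So the total rate of each circle is at most its value. With (F2), this gives
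\begin{equation}\label{eq:upper}
h_n(\Gamma)\leq(n!)^{1+\mu}e^{(c_\Gamma+o(1))\sqrt n}.
\end{equation}

\emph{Lower bound.} Assign positive numbers $u_j$ to the mirrors, equal across corners of odd order. Choose $f_j=u_jn^{3/4}+O(1)$ congruent to $n$ modulo $2$, again equal across such corners.

At each corner, take $k_O=y_O+O(1)$ for short paths and $k_O=n^{|O|/2m}/|\Aut O|+O(1)$ for short cycles. The remaining points can be filled with long orbits. If $m$ is even, change $a$ by at most one so that the numbers of long paths are integers. In either parity $n-P$ is then even, and changing $q$ by less than $m$ makes the number of long cycles an integer.

These types are $K$-tame for some $K$. By \eqref{eq:term} and Corollary~\ref{cor:tame}(i), the number of actions with these types is
\[
H_n=(1+o(1))\,B_n'\prod_{\mathrm{corners}}t(\bk).
\]
By the case of equality in Lemma~\ref{lem:weights} and by \eqref{eq:rate}, a corner with adjacent values $u,u'$ has $t(\bk)=(n!)^{\theta_m}e^{(\varphi_m(u,u')+o(1))\sqrt n}$.

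It remains to check that almost all these actions are transitive. By \eqref{eq:upper}, those with an invariant set of size $j\in[\sqrt n,n/2]$ number at most $(n!)^{1+\mu}e^{C\sqrt n}\binom nj^{-\mu}$. The sum over these $j$ is $o(H_n)$.

Let $j<\sqrt n$, and fix an invariant $j$-set together with the action on it. The types on the complement are determined, and they are $2K$-tame. Removing one orbit $O$ from a type multiplies $t$ by at most $Cn^{-\theta_m|O|}k_O/y_O$. Our choices give $k_O\leq Cy_O$ for every class, long or short. Using (F2) for the cone points, the number of actions on the complement is at most $C^jn^{-(1+\mu)j}H_n$. The remaining intransitive actions thus have proportion at most
\[
\sum_{1\leq j<\sqrt n}\binom nj\,h_j(\Gamma)\,C^jn^{-(1+\mu)j}\leq\sum_{1\leq j<\sqrt n}C^j\Bigl(\frac jn\Bigr)^{\mu j}=o(1).
\]
Hence $(1-o(1))H_n\leq(n-1)!\,s_n(\Gamma)\leq h_n(\Gamma)$. Taking the supremum over the $u_j$ proves the theorem.
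\end{proof}

\end{document}
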